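\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\numberwithin{equation}{section}

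\title[Non-projective moduli of Fano varieties]{On the non-projectivity of moduli of Fano varieties with large alpha invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fano varieties of fixed dimension $n$ and fixed volume with alpha invariant greater than $\frac12$ have a separated coarse moduli space. We prove that for every $n\ge 3$ this space can fail to be a scheme, and can contain complete rational curves that are rationally homologous to zero. For $n=4$ and $n\ge 7$, Tian's constant $\frac{n}{n+1}$ is exactly the bound on the alpha invariant that is needed to obtain a scheme. For log del Pezzo pairs, we show that the same condition can define a smooth complete moduli space that is not projective.
\end{abstract}

\maketitle

\section{Introduction}

The stack of all Fano varieties is far from separated, so any moduli space has to select some of them. One may select by K-stability, or by a lower bound on the $\alpha$-invariant of Tian \cite{Tia87}.

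\begin{defn}
The \emph{$\alpha$-invariant} $\alpha(X,\Delta)$ of a log Fano pair $(X,\Delta)$ is the supremum of all $c>0$ such that $(X,\Delta+cD)$ is log canonical for every effective $\bQ$-divisor $D\sim_\bQ -K_X-\Delta$. We write $\alpha(X)$ when $\Delta=0$.
\end{defn}

A $\bQ$-Fano variety of dimension $n$ with $\alpha(X)>\frac{n}{n+1}$ is K-stable \cite{Tia87,OS12}. Hence such varieties form an open subset of the K-moduli space, which is projective. Liu and Zhuang discovered that a much weaker bound is enough for separatedness. These two facts can be stated together as follows.

\begin{thm}\label{thm:known}
Fix a positive integer $n$ and a positive rational number $V$.
\begin{enumerate}
\item \emph{(\cite[Theorem 1.5]{LZ22})} The $\bQ$-Fano varieties of dimension $n$ and volume $V$ with $\alpha(X)>\frac12$ form a separated Deligne--Mumford stack $\cM_{n,V}$ of finite type. Its coarse moduli space $M_{n,V}$ is a separated algebraic space.
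\item \emph{(\cite{OS12,BX19,CP21,XZ20,LXZ22})} The open subspace of $M_{n,V}$ on which $\alpha(X)>\frac{n}{n+1}$ is a quasi-projective scheme.
\end{enumerate}
\end{thm}

This leaves open whether $M_{n,V}$ itself is quasi-projective, or even a scheme. There are K-unstable varieties with $\alpha(X)>\frac12$ in every dimension $n\ge2$ \cite{LZ22,LW26}, so the positivity theorems for the CM line bundle do not apply. That alone does not exclude some other ample line bundle. Our main theorem excludes all of them. For $n\ge3$, put
\[
\lambda_n:=\max\left\{\frac59,\frac{n-1}{n+1}\right\}.
\]

\begin{thm}\label{thm:main}
For every $n\ge 3$ there is a non-isotrivial family over $\bP^1$ of hypersurfaces of degree $n+1$ in $\bP^{n+1}$ such that:
\begin{enumerate}
\item every fiber $X$ is a Gorenstein canonical Fano variety with at most two singular points, and $\alpha(X)\ge\lambda_n$;
\item the image $C$ of $\bP^1$ in $M_{n,n+1}$ has class zero in $H_2(M_{n,n+1},\bQ)$;
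\item no point of $C$ has an open neighborhood in $M_{n,n+1}$ that is a scheme.
\end{enumerate}
In particular, $M_{n,n+1}$ is not a scheme, it is not K\"ahler, and every line bundle on it has degree zero on $C$.
\end{thm}

Since $\lambda_n\to1$, no bound $\alpha(X)>c$ with $c<1$ independent of the dimension repairs the situation. In almost all dimensions we can name the optimal bound. For $c\ge\frac12$, let $M^{>c}_{n,V}\subset M_{n,V}$ be the open subspace on which $\alpha(X)>c$.

\begin{cor}\label{cor:threshold}
Let $n=4$ or $n\ge7$, and let $c\ge\frac12$. The following are equivalent:
\begin{enumerate}
\item $c\ge\frac{n}{n+1}$;
\item $M^{>c}_{n,V}$ is quasi-projective for every $V$;
\item $M^{>c}_{n,n+1}$ is a scheme.
\end{enumerate}
\end{cor}

Our second result shows that completeness does not restore projectivity, at least for pairs.

\begin{thm}\label{thm:pairs}
There are rational numbers $a_1,\dots,a_{15}\in(0,1)$ such that the moduli space of log Fano pairs $(\bP^2,\sum_i a_iL_i)$, where $L_1,\dots,L_{15}$ are labeled lines and $\alpha(\bP^2,\sum_i a_iL_i)>\frac12$, is a smooth complete variety of dimension $22$ that is not projective.
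\end{thm}

The closest earlier work is that of Koll\'ar \cite{Kol06}, who realized non-quasi-projective quotients as moduli spaces of suitably chosen smooth polarized varieties. In our setting the class of varieties is prescribed in advance, so one has to find bad quotients inside it. The relation between affine charts of a quotient and GIT stability goes back to Mumford \cite[Chapter 1, \S4]{MFK94}. Obstructing projectivity by numerically trivial effective $1$-cycles is the method of Hironaka \cite{Hir62}, and complete non-projective orbit spaces were studied by Bia\l ynicki-Birula and \'Swi\k{e}cicka \cite{BBS92}.

The fibers in Theorem \ref{thm:main} have equations $xf(z)+h(y,z)=0$. Liu and Zhuang introduced these hypersurfaces and computed the $\alpha$-invariant of a general one for $n=4$ and $n\ge7$. We need a bound at every point of a complete curve, including the fibers that acquire an extra singularity. We obtain it by combining their degeneration argument \cite[proof of Proposition 5.2]{LZ22} with a multiplicity estimate along curves through a node.

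Our examples without boundary are singular and have dimension at least three. We do not settle the two remaining cases.

\begin{que}
\begin{enumerate}
\item Is $M_{2,V}$ quasi-projective for every $V$?
\item Is the locus of smooth Fano varieties in $M_{n,V}$ quasi-projective?
\end{enumerate}
\end{que}

Section \ref{sec:prelim} records the results that we quote. Section \ref{sec:lct} bounds log canonical thresholds on hypersurfaces with a node. In Section \ref{sec:moduli} we determine the schematic points and the second cohomology of the locus of hypersurfaces in $M_{n,n+1}$. The two examples are constructed in Section \ref{sec:construction}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

The ground field is $\bC$, and our reference for singularities of pairs is \cite{KM98}. A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$ with $-K_X-\Delta$ ample. When $\Delta=0$ we call $X$ a \emph{$\bQ$-Fano variety}, and its volume is $(-K_X)^{\dim X}$. The log discrepancy of a prime divisor $E$ over $X$ is $A_{X,\Delta}(E)$. A \emph{node} is an ordinary double point. The letter $H$ denotes a hyperplane class. Homology and cohomology are taken in the analytic topology.

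\subsection{Log canonical thresholds}

We use inversion of adjunction \cite{Kaw07}, Nadel vanishing, and the lower semicontinuity of $\alpha$-invariants in families \cite[Theorem B]{BL22} without further comment. We also need three explicit computations.

\begin{thm}\label{thm:quoted}
\begin{enumerate}
\item \emph{(\cite[Theorem 1.3]{Che01})} Let $S\subset\bP^N$, $N\ge3$, be a smooth hypersurface of degree $d$, and let $B\sim_\bQ H$ be an effective $\bQ$-divisor on $S$. Then $\lct(S;B)\ge\min\{1,\frac{N-1}{d}\}$.
\item \emph{(\cite{CMG16})} Let $S\subset\bP^2$ be a smooth cubic and let $0<\beta\le1$. Then
\[
\alpha(\bP^2,(1-\beta)S)=\min\left\{1,\frac{1+3\beta}{9\beta},\frac1{3\beta}\right\}.
\]
\item \emph{(\cite[Proposition 5.2]{LZ22})} Let $n=4$ or $n\ge7$. If $f(z_1,\dots,z_n)$ and $h(y,z_1,\dots,z_n)$ are general forms of degrees $n$ and $n+1$, then the hypersurface $(xf+h=0)\subset\bP^{n+1}$ has $\alpha$-invariant $\frac{n}{n+1}$.
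\end{enumerate}
\end{thm}

Part (3) is used only for Corollary \ref{cor:threshold}.

\subsection{The locus of hypersurfaces}\label{sec:locus}

Let $n\ge3$. Let $P$ be the projective space of hypersurfaces of degree $n+1$ in $\bP^{n+1}$, and let $G=\PGL_{n+2}$. Denote by $U\subset P$ the open set of those hypersurfaces that are $\bQ$-Fano with $\alpha>\frac12$. They satisfy $-K_X\sim H$ and have volume $n+1$.

Consider a family $\pi:\cX\to T$ in $\cM_{n,n+1}$. Over the open set where the fibers are Gorenstein, the sheaf $\pi_*\omega_{\cX/T}^{-1}$ is locally free and commutes with base change, by Kawamata--Viehweg vanishing. It is an open condition that this sheaf has rank $n+2$ and embeds the fibers. Trivializing the associated projective bundle identifies the resulting open substack of $\cM_{n,n+1}$ with $[U/G]$. By Theorem \ref{thm:known}(1), the group $G$ acts properly on $U$ with finite stabilizers, and
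\[
N:=U/G
\]
is an open subspace of $M_{n,n+1}$.

\section{Log canonical thresholds on nodal hypersurfaces}\label{sec:lct}

In this section $n\ge3$, $X=(F=0)\subset\bP^{n+1}$ is a $\bQ$-Fano hypersurface of degree $n+1$, and $D\sim_\bQ H$ is an effective $\bQ$-divisor on $X$. Pukhlikov \cite[Proposition 5]{Puk02} bounded the multiplicity of $D$ along curves in the smooth locus by intersecting $D$ with the residual curve of a general cone. We first check that a node costs little in his argument.

\begin{lem}\label{lem:mult}
Let $Z\subset X$ be an irreducible curve. Assume that $Z$ contains at most one singular point of $X$, and that this point is a node. Then $\mult_ZD\le\frac{2n}{2n-1}$.
\end{lem}

\begin{proof}
Put $m=\mult_ZD$ and $\delta=\deg Z$. If $Z$ contains a node $q$ of $X$, let $\mu=\mult_qZ$; otherwise let $\mu=0$. In both cases $\mu\le\delta$.

Let $\nu:\widetilde Z\to Z$ be the normalization, and let $\Sigma$ be the total space of $\nu^*\cO(1)$. A general vector $o\in\bC^{n+2}$ defines a morphism $\psi:\Sigma\to\bP^{n+1}$, given locally by $(z,s)\mapsto[\hat z+so]$, where $\hat z\in\bC^{n+2}$ represents $\nu(z)$. The line bundle $\psi^*\cO(1)$ is the pullback of $\nu^*\cO(1)$. We have $F(\hat z+so)=s\Phi$, where
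\begin{equation}\label{eq:residual}
\Phi=\partial_oF(\hat z)+\tfrac12s\,\partial_o^2F(\hat z)+\dots+s^nF(o).
\end{equation}
Since $F(o)\ne0$, the curve $R=(\Phi=0)\subset\Sigma$ is finite and flat of degree $n$ over $\widetilde Z$. It is mapped to $X$, and $(D\cdot\psi_*R)=n\delta$.

No component of $R$ is mapped into $\Supp(D)$. Indeed, the zero section is not a component, because $\partial_oF$ does not vanish identically on $Z$. Moreover, the collinear triples $(z,d,[o])$ with $z\in Z$, $d\in\Supp(D)$ and $d\ne z$ form a set of dimension $1+(n-1)+1=n+1$. So only finitely many of them lie over a general point $[o]\in\bP^{n+1}$.

We may therefore bound $(D\cdot\psi_*R)$ from below by local contributions at the points where $R$ meets the zero section. These points are the zeros of $\nu^*\partial_oF$, a divisor of degree $n\delta$. The partial derivatives of $F$ generate the maximal ideal at a node. Thus, as $o$ varies, the fixed part of this divisor is $\sum_i\mu_iq_i$, where the $q_i$ are the points of $\nu^{-1}(q)$, the $\mu_i$ are the multiplicities of the corresponding branches, and $\sum_i\mu_i=\mu$. By Bertini's theorem the moving part consists of $n\delta-\mu$ distinct points lying over the smooth locus of $X$. Each of them contributes at least $m$.

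Now consider a point $q_i$, with local parameter $t$ on $\widetilde Z$. As $\partial_o^2F(q)\ne0$, equation \eqref{eq:residual} shows that near $q_i$ the curve $R$ is a graph $s=s(t)$ with $s(t)=O(t^{\mu_i})$. Hence $\fm_q$ vanishes to order at least $\mu_i$ along this branch. Write $D=\frac1k\mathrm{div}(\varphi)$ near $q$, with $\varphi\in\fm_q^j\setminus\fm_q^{j+1}$. The tangent cone of $X$ at $q$ is an integral quadric, so the cycle $\mathrm{div}(\varphi)$ has multiplicity $2j$ at $q$. Upper semicontinuity of multiplicity gives $2j\ge km$. Therefore $q_i$ contributes at least $\frac12m\mu_i$. In total,
\[
n\delta\ge m(n\delta-\mu)+\tfrac12m\mu\ge m\delta\left(n-\tfrac12\right).\qedhere
\]
\end{proof}

To pass from curves to points we use Nadel vanishing, as in \cite[Theorem 1.6]{Zhu20}.

\begin{lem}\label{lem:nadel}
Let $W\subset X$ be a finite set, possibly empty, such that $X\setminus W$ is smooth or has a single node as its only singularity. Let $0<c\le\frac{2n-1}{2n}$, and assume that $(X,cD)$ is lc near $W$. Then $(X,\frac{n-1}{n}cD)$ is lc.
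\end{lem}

\begin{proof}
Suppose that the non-lc locus of $(X,cD)$ contains an irreducible curve $Z$. Then $Z$ misses $W$, and $X$ is smooth at a general point of $Z$. It follows that $\mult_ZD>\frac1c\ge\frac{2n}{2n-1}$, contrary to Lemma \ref{lem:mult}. So the non-lc locus is a finite subset of $X\setminus W$.

Let $0<c'<c$ be rational. Since $X$ is klt, the multiplier ideal $\cJ=\cJ(X,c'D)$ is cosupported in that finite set. As $-(K_X+c'D)$ is ample, $H^1(X,\cJ)=0$. Hence $\cO_X/\cJ$ has length at most $h^0(X,\cO_X)=1$, and $\cJ\supset\fm_q$ for some $q\in X\setminus W$. The point $q$ is smooth or a node, so $\lct(X;\fm_q)\ge n-1$. For every prime divisor $E$ over $X$ we get
\[
c'\,\ord_E(D)<A_X(E)+\ord_E(\cJ)\le A_X(E)+\ord_E(\fm_q)\le\frac{n}{n-1}A_X(E).
\]
Now let $c'\to c$.
\end{proof}

\begin{cor}\label{cor:codim}
The complement of $U$ in $P$ has codimension at least two.
\end{cor}

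\begin{proof}
Apply Lemma \ref{lem:nadel} with $W=\emptyset$. It shows that a hypersurface that is smooth, or has a single node as its only singularity, satisfies $\alpha\ge\frac{(n-1)(2n-1)}{2n^2}\ge\frac59$. So $P\setminus U$ is a proper closed subset of the discriminant, which is an irreducible divisor.
\end{proof}

\section{Schematic points and cohomology}\label{sec:moduli}

We keep the notation of Section \ref{sec:locus}. A point of an algebraic space is \emph{schematic} if it has an open neighborhood that is a scheme. GIT stability refers to the action of $\SL_{n+2}$ on $(P,\cO_P(1))$. The following is Mumford's converse to the construction of quotients \cite[Chapter 1, \S4]{MFK94}, in the form that we need.

\begin{prop}\label{prop:schematic}
Let $X\in U$. Then $[X]$ is a schematic point of $M_{n,n+1}$ if and only if $X$ is GIT stable.
\end{prop}

\begin{proof}
The quotient of the stable part of $U$ is open both in $N$ and in the projective GIT quotient of $P$. So stable points are schematic.

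Conversely, let $N'\subset N$ be an affine open neighborhood of $[X]$, with preimage $U'\subset U$. The morphism $U'\to[U'/G]$ is affine. Pushforward of quasi-coherent sheaves along the coarse moduli map $[U'/G]\to N'$ is exact in characteristic zero. By Serre's criterion, $U'$ is affine. Therefore $P\setminus U'$ is a $G$-invariant hypersurface $(I=0)$. The form $I$ is invariant, since $\SL_{n+2}$ has no nontrivial characters. All stabilizers on $U'=(I\ne0)$ are finite, so all orbits are closed in $U'$. This says that the points of $U'$ are stable.
\end{proof}

\begin{prop}\label{prop:cohomology}
The space $H^2(N,\bQ)\cong H^2_{\SL_{n+2}}(U,\bQ)$ is spanned by the equivariant first Chern class of $\cO_P(1)$.
\end{prop}

\begin{proof}
The isomorphism holds because $\SL_{n+2}$ acts properly on $U$ with finite stabilizers. By Corollary \ref{cor:codim}, restriction gives an isomorphism $H^2_{\SL_{n+2}}(P,\bQ)\cong H^2_{\SL_{n+2}}(U,\bQ)$. Since $H^2(B\SL_{n+2},\bQ)=0$, the projective bundle formula shows that the former is spanned by $c_1(\cO_P(1))$.
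\end{proof}

\section{Main constructions}\label{sec:construction}

\subsection{Homologically trivial example}

Let $n\ge3$, and use coordinates $x,y,z_1,\dots,z_n$ on $\bP^{n+1}$. Fix a form $f(z)$ of degree $n$ such that $S=(f=0)\subset\bP^{n-1}$ is smooth. Let $\cH$ be the affine space of forms $h(y,z)$ of degree $n+1$ in which $y^{n+1}$ has coefficient $1$. For $h\in\cH$ set
\[
X_h:=(xf+h=0),\qquad X_0:=(xf+y^{n+1}=0).
\]
The one-parameter subgroup $\rho(t):(x,y,z)\mapsto(t^{-n}x,y,tz)$ lies in $\SL_{n+2}$ and fixes the point $p=[1:0:\dots:0]$. It satisfies
\begin{equation}\label{eq:flow}
(xf+h)\circ\rho(t)=xf(z)+h(y,tz),
\end{equation}
so it degenerates every $X_h$ to $X_0$ as $t\to0$.

We start with an estimate on $X_0$. Let $V_\infty=(x=y=0)\subset X_0$, so that $\mathrm{div}(x)=(n+1)V_\infty$. For a $\bQ$-divisor $B$ on $\bP^{n-1}$, let $\widehat B$ be the $\bQ$-Cartier $\bQ$-divisor on $X_0$ defined by the same equations in $z$.

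\begin{lem}\label{lem:X0}
The variety $X_0$ is klt. For every effective $\bQ$-divisor $B$ of degree one on $\bP^{n-1}$, the pair $(X_0,V_\infty+\lambda_n\widehat B)$ is lc.
\end{lem}

\begin{proof}
We claim that $(\bP^{n-1},\frac{n}{n+1}S+\lambda_nB)$ is lc. For $n=3$, Theorem \ref{thm:quoted}(2) with $\beta=\frac14$ shows that $(\bP^2,\frac34S+\frac7{12}B)$ is lc, and $\frac7{12}>\frac59$. Let $n\ge4$, so that $\lambda_n=\frac{n-1}{n+1}$. By convexity we may assume that $B=\frac1nS$ or that $S\not\subset\Supp(B)$. The first case is clear, as $\lambda_n\le\frac n{n+1}$. In the second case, $(\bP^{n-1},B)$ is lc because $B$ has multiplicity at most one everywhere. Then $(\bP^{n-1},S+\frac{n-2}{n}B)$ is lc by Theorem \ref{thm:quoted}(1) and inversion of adjunction. The claim follows from
\[
\frac{n}{n+1}S+\frac{n-1}{n+1}B=\frac{n}{n+1}\left(S+\frac{n-2}{n}B\right)+\frac1{n+1}B.
\]

Forgetting $y$ presents $X_0$ as a cyclic cover of $\bP^n$ of degree $n+1$, branched along the reduced divisor $(x=0)+\overline S$. Here a bar denotes the cone with vertex $[1:0:\dots:0]$. The divisor $K_{X_0}+V_\infty+\lambda_n\widehat B$ is the pullback of
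\[
K_{\bP^n}+(x=0)+\frac{n}{n+1}\overline S+\lambda_n\overline B.
\]
Away from the vertex, this pair is locally the product of the pair in the claim with an open subset of $(\bA^1,\{0\})$, so it is lc. The same description holds along the exceptional divisor of the blow-up of the vertex, and that divisor has log discrepancy $n-\frac{n^2}{n+1}-\lambda_n\ge0$. Hence the pair is lc, and so is its pullback. The same argument shows that $(\bP^n,\frac{n}{n+1}((x=0)+\overline S))$ is klt, so $X_0$ is klt.
\end{proof}

It follows that every $X_h$ is klt. Being Gorenstein, it is canonical. Call $h\in\cH$ \emph{good} if $X_h\setminus\{p\}$ is smooth or has a single node as its only singularity.

\begin{prop}\label{prop:alpha}
If $h$ is good, then $\alpha(X_h)\ge\lambda_n$.
\end{prop}

\begin{proof}
Write $X=X_h$ and $\lambda=\lambda_n$. Let $D\sim_\bQ H$ be an effective $\bQ$-divisor on $X$, and let $D_0\sim_\bQ H$ be its limit on $X_0$ under \eqref{eq:flow}. A multiple of $D_0$ is cut out by a $\rho$-eigenvector in the homogeneous coordinate ring of $X_0$. Such an eigenvector has the form $x^iy^j\varphi(z)$ with $0\le j\le n$, because its degree and weight determine $(n+1)i+j$. Since $y^{n+1}=-xf$, we obtain
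\[
D_0=\theta(n+1)V_\infty+(1-\theta)\widehat B
\]
for some $\theta\in[0,1]$ and some effective $B$ of degree one on $\bP^{n-1}$.

Suppose that $\lambda\theta(n+1)\le1$. Then $\lambda D_0\le V_\infty+\lambda\widehat B$, so $(X_0,\lambda D_0)$ is lc by Lemma \ref{lem:X0}. By inversion of adjunction, $(X,\lambda D)$ is lc.

Suppose instead that $\lambda\theta(n+1)>1$, and put $c=\frac{n}{n-1}\lambda$. Since $\lambda\le\frac n{n+1}$,
\[
c(1-\theta)<\frac{n}{n-1}\lambda-\frac{n}{n^2-1}\le\lambda.
\]
As $p\notin V_\infty$, Lemma \ref{lem:X0} shows that $(X_0,cD_0)$ is lc near $p$. The point $p$ is fixed by $\rho$, so inversion of adjunction shows that $(X,cD)$ is lc near $p$. We have $c=\frac56$ for $n=3$ and $c=\frac{n}{n+1}$ for $n\ge4$, so $c\le\frac{2n-1}{2n}$ in all cases. By Lemma \ref{lem:nadel} with $W=\{p\}$, the pair $(X,\lambda D)$ is lc.
\end{proof}

\begin{lem}\label{lem:good}
The forms that are not good lie in a closed subset $\cH'\subset\cH$ of codimension at least two that is invariant under $h(y,z)\mapsto h(y,tz)$ for all $t\in\bG_m$.
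\end{lem}

\begin{proof}
Let $Y=(f=0)\subset\bP^n$ be the cone over $S$ in the coordinates $y,z$, and let $Y^\circ$ be the complement of its vertex. Then $Y^\circ$ is smooth of dimension $n-1$. For $h\in\cH$, the divisor $\Gamma_h=(h=0)\cap Y$ is contained in $Y^\circ$.

A singular point of $X_h$ other than $p$ satisfies $f=h=0$, so it lies over a point of $\Gamma_h$. Near that point, take $f$ as one of the analytic coordinates on $\bP^n$. Write $h=fh_1+h_0$, where $h_0=h|_Y$ depends only on the other coordinates. The equation of $X_h$ becomes $(x+h_1)f+h_0=0$. Hence the singular points of $X_h\setminus\{p\}$ correspond bijectively to those of $\Gamma_h$, and nodes correspond to nodes.

Forms of degree $n+1\ge4$ generate $2$-jets at any point of $Y^\circ$, and $1$-jets at any two points simultaneously. A degenerate singularity at a given point therefore imposes $n+1$ conditions, and singularities at two given points impose $2n$ conditions. Letting the points vary, we obtain a cone of codimension at least two in the space of all forms of degree $n+1$. Its intersection with $\cH$ has codimension at least two in $\cH$. This intersection is the set of forms that are not good, which is invariant by \eqref{eq:flow}. Take $\cH'$ to be its closure.
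\end{proof}

\begin{lem}\label{lem:nonstable}
No $X_h$ is GIT stable.
\end{lem}

\begin{proof}
By \eqref{eq:flow}, the $\SL_{n+2}$-orbit closure of the form $xf+h$ contains $xf+y^{n+1}$, which is fixed by $\rho$. A stable form has a closed orbit and a finite stabilizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m_1,\dots,m_k$ be the monomials of degree $n+1$ in $y,z$ other than $y^{n+1}$, and let $w_i\ge1$ be the degree of $m_i$ in $z$. The morphism
\[
\bA^k\to\cH,\qquad u\mapsto h_u:=y^{n+1}+\sum_{i=1}^ku_i^{w_i}m_i,
\]
is finite and surjective, and $h_{tu}(y,z)=h_u(y,tz)$. By Lemma \ref{lem:good}, the preimage of $\cH'$ is a cone of codimension at least two. A general two-dimensional linear subspace $\Pi\subset\bA^k$ meets it only at the origin. By Proposition \ref{prop:alpha}, we have $\alpha(X_{h_u})\ge\lambda_n>\frac12$ for all $u\in\Pi\setminus\{0\}$.

Let $\widehat U$ be the set of nonzero forms lying over $U$. By \eqref{eq:flow}, the map $\Pi\setminus\{0\}\to\widehat U$ given by $u\mapsto xf+h_u$ is equivariant for scalar multiplication on the source and $\rho$ on the target. It therefore induces morphisms
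\begin{equation}\label{eq:curve}
\bP^1=(\Pi\setminus\{0\})/\bG_m\longrightarrow[\widehat U/\SL_{n+2}]\longrightarrow[U/\SL_{n+2}]\longrightarrow\cM_{n,n+1}.
\end{equation}
This is our family, and it satisfies (1).

Since $k=\binom{2n+1}{n}-1>(n+2)^2-1=\dim G$, two general points of $\bA^k$ give hypersurfaces in different $G$-orbits. These are not isomorphic, as they are anticanonically embedded. The plane $\Pi$ is spanned by two general points, so the family is not isotrivial. Its image $C\subset N$ is a complete rational curve.

The pullback of $\cO_P(-1)$ to $\widehat U$ has a tautological nowhere vanishing section, which is $\SL_{n+2}$-invariant. Thus $\cO_P(1)$ pulls back to the trivial bundle on $\bP^1$ under \eqref{eq:curve}. By Proposition \ref{prop:cohomology}, every class in $H^2(N,\bQ)$ vanishes on $C$. Hence $[C]=0$ in $H_2(N,\bQ)$, and so in $H_2(M_{n,n+1},\bQ)$. This proves (2).

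Part (3) follows from Proposition \ref{prop:schematic} and Lemma \ref{lem:nonstable}. Finally, (2) implies that all line bundles have degree zero on $C$, and a K\"ahler class would have positive degree on $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Theorem \ref{thm:known}(2) gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Suppose that $c<\frac{n}{n+1}$. By Theorem \ref{thm:quoted}(3), for general $f$ and $h$ the point $[X_h]$ lies in $M^{>c}_{n,n+1}$. It is not schematic by Proposition \ref{prop:schematic} and Lemma \ref{lem:nonstable}. So (3) fails.
\end{proof}

\subsection{Complete non-projective example}

For weighted line arrangements, K-stability agrees with GIT stability \cite{Fuj21}. We will choose the weights so that the condition $\alpha>\frac12$ defines a modification of the GIT quotient that is projective locally on the quotient, but not globally.

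Given lines $L_e\subset\bP^2$ with weights $a_e$, write $a(L)$ for the total weight of the $L_e$ equal to a line $L$. Write $a(q)$ for the total weight of the $L_e$ passing through a point $q$.

\begin{lem}\label{lem:lines}
Let $\Delta=\sum_ea_eL_e$ with $a_e\in\bQ_{>0}$ and $\eta:=3-\sum_ea_e>0$. Let $\mu$ be the minimum of the numbers $1-a(L)$ and $2-a(q)$, over all lines $L$ and points $q$ of $\bP^2$. Then $(\bP^2,\Delta)$ is klt if and only if $\mu>0$, and in that case $\alpha(\bP^2,\Delta)=\mu/\eta$.
\end{lem}

\begin{proof}
The numbers $1-a(L)$ and $2-a(q)$ are the log discrepancies of $L$ and of the blow-up of $q$. So a klt pair has $\mu>0$, and testing with lines gives $\alpha\le\mu/\eta$.

Assume that $\mu>0$, and note that $\mu\le1$. Let $E$ be a prime divisor over $\bP^2$. Choose a flag $q\in L$ adapted to the filtration that $\ord_E$ induces on linear forms. Thus there are $0\le w_1\le w_2$ such that $L$ has order $w_2$, all other lines through $q$ have order $w_1$, and the remaining lines have order $0$. Then
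\[
\ord_E(\Delta)=w_1a(q)+(w_2-w_1)a(L).
\]
Let $T$ be the supremum of $\ord_E(D)$ over effective $\bQ$-divisors $D$ of degree one. We have $T>0$ and $T\ge w_2$.

For such a $D$ and a general line $\ell$ through $q$, the pair $(\bP^2,\ell+D)$ is lc. Near $\ell$ this follows from inversion of adjunction, since $(D\cdot\ell)=1$. Elsewhere it holds because $D$ has multiplicity at most one. Hence $A_{\bP^2}(E)\ge w_1+T$, and
\[
A_{\bP^2,\Delta}(E)\ge w_1(2-a(q))+(w_2-w_1)(1-a(L))+(T-w_2)\ge\mu T.
\]
So the pair is klt and $\alpha\ge\mu/\eta$.
\end{proof}

Let $\mathsf E$ be the set of $15$ edges of the Petersen graph, with vertices numbered $0,\dots,9$. This cubic graph has exactly six perfect matchings. Any two of them share an edge, and each edge lies in exactly two of them. For an edge $e=\{i,j\}$, put
\[
b_e:=4^i+4^j,\qquad \Lambda:=\sum_{i=0}^94^i,\qquad a_e:=\frac{b_e}{\Lambda+1}.
\]
For a subset $J\subset\mathsf E$, the base $4$ digits of $\sum_{e\in J}b_e$ are the degrees of the vertices in $J$. Therefore $\sum_{e\in\mathsf E}b_e=3\Lambda$, and
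\begin{equation}\label{eq:matching}
\sum_{e\in J}b_e=\Lambda\quad\Longleftrightarrow\quad J\text{ is a perfect matching.}
\end{equation}

Let $T=(\bP^{2\vee})^{\mathsf E}$ be the space of labeled arrangements. Let $U_a\subset T$ be the locus where $(\bP^2,\sum_ea_eL_e)$ is klt with $\alpha>\frac12$. Here $\eta=\frac3{\Lambda+1}$, so by Lemma \ref{lem:lines} the set $U_a$ is defined by
\begin{equation}\label{eq:Ua}
b(L)<\Lambda\ \text{ for all lines }L,\qquad b(q)\le2\Lambda\ \text{ for all points }q.
\end{equation}
The moduli space in Theorem \ref{thm:pairs} is $M_a:=U_a/\PGL_3$.

\begin{prop}\label{prop:complete}
The quotient $M_a$ is a smooth complete variety of dimension $22$, and $U_a\to M_a$ is a principal $\PGL_3$-bundle.
\end{prop}

\begin{proof}
Consider the linearization of $T$ with weights $b_e$. By the Hilbert--Mumford criterion, the semistable locus $T^{ss}$ is defined by $b(L)\le\Lambda$ and $b(q)\le2\Lambda$ for all $L$ and $q$. Stability means that all these inequalities are strict (see \cite[Chapter 11]{Dol03}). Let $\pi:T^{ss}\to Q$ be the projective GIT quotient.

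For a perfect matching $J$, let $Z_J\subset T^{ss}$ be the closed invariant subset on which the lines $L_e$, $e\in J$, coincide. By \eqref{eq:matching} and \eqref{eq:Ua},
\[
U_a=T^{ss}\setminus\bigcup_JZ_J.
\]
If $J\ne J'$, then $J$ and $J'$ share an edge. An arrangement in $Z_J\cap Z_{J'}$ would then have a line of weight greater than $\Lambda$, which is impossible. So the $Z_J$ are pairwise disjoint, and hence so are the closed sets $\pi(Z_J)$. It follows that $Q$ is covered by the open sets
\[
Q_J:=Q\setminus\bigcup_{J'\ne J}\pi(Z_{J'}).
\]

Fix $J$, and consider an arrangement in $\pi^{-1}(Q_J)$. If $b(L)=\Lambda$, then the lines equal to $L$ are exactly those indexed by $J$. If $b(q)=2\Lambda$, then the lines missing $q$ are indexed by a perfect matching $J'$. The homotheties with center $q$ move these lines, in the limit, to a common line not containing $q$. This one-parameter subgroup has Hilbert--Mumford weight zero, so the limit is semistable and lies in $Z_{J'}$. Therefore $J'=J$.

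Now define weights $b'$ by adding a small rational number $\epsilon>0$ to $b_e$ for each of the five edges $e\in J$. The $b'$-semistable locus is contained in $T^{ss}$, so the $b'$-quotient has a projective morphism $Q'\to Q$. Strict inequalities are preserved by the perturbation. The two possible equalities on $\pi^{-1}(Q_J)$ become
\[
b'(L)=\Lambda+5\epsilon>\tfrac13(3\Lambda+5\epsilon),\qquad b'(q)=2\Lambda<\tfrac23(3\Lambda+5\epsilon).
\]
Thus a point of $\pi^{-1}(Q_J)$ is $b'$-semistable if and only if it lies in $U_a$, and then it is $b'$-stable.

In particular, stabilizers on $U_a$ are finite, and they are in fact trivial. Indeed, a nontrivial element of finite order is diagonalizable. If it fixes every $L_e$, then so does the positive-dimensional torus that acts by scalars on its eigenspaces.

So over $Q_J$ the quotient of $U_a$ is a principal bundle, with base $Q'\times_QQ_J$. These bases glue to a smooth irreducible scheme $M_a$ of dimension $30-8=22$. The morphism $M_a\to Q$ is projective over each $Q_J$, hence proper. As $Q$ is projective, $M_a$ is a complete variety.
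\end{proof}

\begin{prop}\label{prop:nonprojective}
There are six nonconstant morphisms $\gamma_J:\bP^1\to M_a$, one for each perfect matching $J$, such that $\sum_J\deg\gamma_J^*\cL=0$ for every line bundle $\cL$ on $M_a$.
\end{prop}

\begin{proof}
The pullback of $\cO(3)$ from the $e$-th factor of $T$ is $\PGL_3$-linearized, so it descends to a line bundle $\cL_e$ on $M_a$. Every line bundle on $U_a$ extends to the smooth variety $T$. Linearizations are unique, because $\PGL_3$ is connected and has no nontrivial characters. Hence the $\cL_e$ span $\mathrm{Pic}(M_a)\otimes\bQ$.

Fix $J$, an edge $e_0\in J$, and coordinates $x_0,x_1,x_2$ on $\bP^2$. For $e\notin J$, choose pairwise non-proportional linear forms $\ell_e$ in $x_1,x_2$. For $s=(s_1,s_2)\in\bA^2$, complete them to an arrangement by setting
\[
\ell_{e_0}(s)=x_0+s_1x_1+s_2x_2,\qquad \ell_e(s)=x_0\quad(e\in J\setminus\{e_0\}).
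\]
Let $\sigma(t)\in\SL_3$ multiply $x_0,x_1,x_2$ by $t^{-2},t,t$. Then
\begin{equation}\label{eq:weights}
\sigma(t)\ell_e(s)=t^{-2}\ell_e(t^3s)\quad(e\in J),\qquad \sigma(t)\ell_e=t\,\ell_e\quad(e\notin J).
\end{equation}

The arrangement with $s=0$ is semistable. Indeed, its lines have weight $\Lambda$ or $b_e<\Lambda$, and its multiple points have weight $2\Lambda$ or at most $\Lambda+b_e$. It lies in $Z_J$, hence in no other $Z_{J'}$. By \eqref{eq:weights}, it is in the orbit closure of each arrangement with $s\ne0$. Those arrangements are therefore semistable and lie in no $Z_{J'}$ with $J'\ne J$. They do not lie in $Z_J$ either, so they belong to $U_a$.

We thus obtain a morphism $\gamma_J:\bP^1=(\bA^2\setminus\{0\})/\bG_m\to M_a$. The invariant local sections of the pullback of $\cL_e^{-1}$ to $\bA^2\setminus\{0\}$ have the form $\varphi(s)\ell_e^{\otimes3}$. By \eqref{eq:weights}, the function $\varphi$ is homogeneous of degree $-2$ if $e\in J$, and of degree $1$ otherwise. Therefore
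\[
\deg\gamma_J^*\cL_e=\begin{cases}2&\text{if }e\in J,\\-1&\text{if }e\notin J.\end{cases}
\]
In particular, $\gamma_J$ is not constant. Each edge lies in two of the six perfect matchings, so $\sum_J\deg\gamma_J^*\cL_e=2\cdot2-4=0$ for every $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Take the weights $a_e$ defined above. By Proposition \ref{prop:complete}, the moduli space $M_a$ is a smooth complete variety of dimension $22$. By Proposition \ref{prop:nonprojective}, it has no ample line bundle.
\end{proof}

\end{document}
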